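\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[A Potential for On-Line Alternating Subsequences]
{On-Line Selection of Alternating Subsequences: A Short Proof by a Bounded Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlotto, Chen, Shepp and Steele proved that an optimal on-line selection of an alternating subsequence from $n$ independent observations with a common continuous distribution has expected length between $(2-\sqrt2)n$ and $(2-\sqrt2)n+C$, where $C<11-4\sqrt2$. We obtain both bounds, with $C=1$, from one explicit function and a telescoping sum. After an affine change of variable, the same function solves the problem for samples of geometric size.
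\end{abstract}

\maketitle

\section{Introduction}

A subsequence $x_{i_1},x_{i_2},\ldots$ of a real sequence is \emph{alternating} if it rises and falls in turn, so that $x_{i_1}<x_{i_2}>x_{i_3}<\cdots$. In a uniform random permutation of size $n\geq4$, the longest such subsequence has expected length $2n/3+1/6$. Its distribution was analyzed with generating functions by \citet{Widom} and \citet{Stanley}, and with probabilistic arguments by \citet{HR}.

Our subject is the \emph{on-line} problem of \citet*{ACSS}. Independent observations $X_1,X_2,\ldots$ with a common continuous distribution $F$ arrive one at a time, and each must be selected or discarded on arrival. A \emph{policy} is an increasing, possibly terminating, sequence of stopping times $\tau_1<\tau_2<\cdots$ of the filtration $\FF_i=\sigma\{X_1,\ldots,X_i\}$ such that $X_{\tau_1},X_{\tau_2},\ldots$ is alternating. We write $\Pi$ for the set of all policies and $A^o_n(\pi)$ for the number of observations that $\pi$ selects among the first $n$.

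\begin{theorem}[Optimal Mean for Samples of Fixed Size]\label{th:fixed}
For every $n\geq1$, the supremum of $\E[A^o_n(\pi)]$ over $\Pi$ is attained by some policy $\pi^*_n$, and
\[
(2-\sqrt2)\,n\leq \E[A^o_n(\pi^*_n)]\leq(2-\sqrt2)\,n+1.
\]
Consequently $\E[A^o_n(\pi^*_n)]\sim(2-\sqrt2)\,n$ as $n\to\infty$.
\end{theorem}

This is the main theorem of \citet{ACSS}, with $1$ in place of their constant $C<11-4\sqrt2\approx5.343$. They deduce it from the solution of a second problem, in which the sample size $N$ is independent of the observations and $\P(N\geq i)=\rho^{i-1}$ for $i\geq1$. We do not need that solution, but we recover it with little extra work.

\begin{theorem}[Optimal Mean for Samples of Geometric Size]\label{th:geometric}
For every $0<\rho<1$, the supremum of $\E[A^o_N(\pi)]$ over $\Pi$ is attained by some policy $\pi^*$, and
\[
\E[A^o_N(\pi^*)]=
\begin{cases}
\dfrac{3-2\sqrt2-\rho+\rho\sqrt2}{\rho(1-\rho)} & \text{if } \rho\geq2-\sqrt2,\\[3mm]
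\dfrac{2-\rho}{2(1-\rho)} & \text{if } \rho<2-\sqrt2.
\end{cases}
\]
Consequently $\E[A^o_N(\pi^*)]\sim(2-\sqrt2)(1-\rho)^{-1}$ as $\rho\to1$.
\end{theorem}

The arXiv version of \citet{ACSS} states the first formula for all $\rho$. A second case is needed, because that formula is unbounded as $\rho\to0$ while $\E[N]\to1$. The correction does not affect their fixed size theorem, which uses only the limit $\rho\to1$.

The original proof of Theorem \ref{th:fixed} has three stages. It solves the Bellman equation for geometric samples, it bounds the optimal finite horizon thresholds through several inductions, and it joins copies of the finite horizon policy into a regenerative policy that can be compared with the geometric optimum. Later, \citet{AS14,AS16} built on this analysis to prove a central limit theorem for $A^o_n(\pi^*_n)$, and \citet*{CSY} studied a variant in which consecutive selections must differ by at least a given amount.

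The proof below needs none of the three stages. The idea is to charge each selection for its effect on the room left for the next one. We assign to each amount of room a price between $0$ and $1$, in such a way that the number of selections plus the current price grows on average by at most $2-\sqrt2$ per step. For one simple policy it grows at exactly this rate. This is the classical verification argument for average reward problems (see \citealp{Ross}, or \citealp[Chapter 8]{Puterman}), although we use no theorem from that theory. The reflection that we use and the simple policy are both due to \citet{ACSS}, and the middle piece of our price function can be read from their calculations, as Section \ref{se:remarks} explains.

We prove Theorem \ref{th:fixed} in Section \ref{se:fixed} and then adapt the argument to Theorem \ref{th:geometric} in Section \ref{se:geometric}.

\section{Proof of Theorem \ref{th:fixed}}\label{se:fixed}

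Replacing $X_i$ by $F(X_i)$ almost surely preserves all order relations. We may therefore keep the filtration and assume that $X_i$ is uniform on $(0,1)$.

Fix a policy $\pi$, and let $I_i$ be the indicator that it selects $X_i$. To treat rises and falls alike, we set $Z_0=1$ and
\[
U_i=\begin{cases}1-X_i&\text{if $A^o_{i-1}(\pi)$ is even,}\\ X_i&\text{if $A^o_{i-1}(\pi)$ is odd,}\end{cases}
\qquad
Z_i=\begin{cases}U_i&\text{if } I_i=1,\\ Z_{i-1}&\text{if } I_i=0.\end{cases}
\]
The parity is known at time $i-1$, so $U_i$ is uniform and independent of $\FF_{i-1}$. The observation $X_i$ is \emph{feasible}, meaning that it can extend the selected subsequence, exactly when
\[
U_i>1-Z_{i-1}.
\]
Indeed, if $s$ is the last value selected, this condition says $X_i>s$ after an odd number of selections and $X_i<s$ after an even number. Before the first selection it always holds. Thus $Z_{i-1}$ is the length of the feasible interval, or the room available at time $i$.

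\subsection*{A One-Step Inequality}

For a continuous function $g$ on $[0,1]$, define the continuous function
\[
Gg(z)=\int_{1-z}^1\max\{0,\,1+g(u)-g(z)\}\,du,
\]
and call $1+g(U_i)-g(Z_{i-1})$ the \emph{$g$-gain} of $X_i$. The variable $I_i+g(Z_i)-g(Z_{i-1})$ equals this gain if $X_i$ is selected, and it is zero otherwise. Only feasible observations can be selected, so conditioning on $\FF_{i-1}$ gives
\begin{equation}\label{eq:step}
\E[I_i+g(Z_i)-g(Z_{i-1})]\leq\E[Gg(Z_{i-1})].
\end{equation}
Equality holds if at time $i$ the policy selects every feasible observation with positive $g$-gain and none with negative $g$-gain.

\subsection*{The Potential}

Put $\xi=1-1/\sqrt2$, so that $2\xi=2-\sqrt2$.

\begin{lemma}[Bounded Potential]\label{lm:potential}
There is a continuous, piecewise smooth function $h:[0,1]\to[0,1]$ such that $h=0$ on $[0,\xi]$, $h=1$ on $[1-\xi,1]$, and
\[
Gh(z)=2\min\{z,\xi\}\qquad\text{for all }0\leq z\leq1.
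\]
\end{lemma}

\begin{proof}
For $0<z<1$ let
\[
\varphi(z)=\frac12\log\bigl(z(1-z)\bigr)-\frac1{2z}.
\]
Both $z\varphi'(z)$ and $1+\varphi(1-z)-\varphi(z)$ are equal to $1+\frac1{2z}-\frac1{2(1-z)}$, so
\begin{equation}\label{eq:phi}
z\varphi'(z)=1+\varphi(1-z)-\varphi(z)=\frac{1-2z^2}{2z(1-z)}.
\end{equation}
The right side is positive for $z<1-\xi$ and zero at $z=1-\xi$. Hence $\varphi$ increases on $[\xi,1-\xi]$, and $\varphi(1-\xi)-\varphi(\xi)=1$. We take $h=\varphi-\varphi(\xi)$ on this interval, and we extend it continuously by $0$ on the left and by $1$ on the right.

Since $0\leq h\leq1$, the quantity $1+h(u)-h(z)$ is never negative. Therefore $Gh(z)=z+\int_{1-z}^1h(u)\,du-zh(z)$, and away from $\xi$ and $1-\xi$ we have
\begin{equation}\label{eq:derivative}
(Gh)'(z)=1+h(1-z)-h(z)-zh'(z).
\end{equation}
On $(0,\xi)$ this is $1+1-0-0=2$. On $(\xi,1-\xi)$ it is $0$ by \eqref{eq:phi}. On $(1-\xi,1)$ it is $1+0-1-0=0$. As $Gh$ is continuous and $Gh(0)=0$, the lemma follows.
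\end{proof}

\subsection*{Proof of the Upper Bound}

Take $g=h$ in \eqref{eq:step} and sum over $1\leq i\leq n$. Since $Gh\leq2\xi$ and $h(Z_0)=1$, every policy satisfies
\begin{equation}\label{eq:sum}
\E[A^o_n(\pi)]\leq 2\xi n+1-\E[h(Z_n)].
\end{equation}
The right side is at most $2\xi n+1$ because $h\geq0$.

\subsection*{Proof of the Lower Bound}

Let $\pi_\xi$ be the policy that selects $X_i$ exactly when it is feasible and $U_i>\xi$. No $h$-gain is negative, and $\pi_\xi$ discards a feasible observation only when $1-Z_{i-1}<U_i\leq\xi$. In that case $h(U_i)=0$ and $h(Z_{i-1})=1$, so the gain is zero. Thus \eqref{eq:step} is an equality for $g=h$.

The policy also keeps $Z_i>\xi$, so $Gh(Z_i)=2\xi$ for all $i$. Hence \eqref{eq:sum} is an equality for $\pi_\xi$, and $h\leq1$ gives $\E[A^o_n(\pi_\xi)]\geq2\xi n$.

\subsection*{Existence of an Optimal Policy}

This is the usual backward induction. Let $v_0=0$ and $v_{k+1}=v_k+Gv_k$. With $g=v_{n-i}$, inequality \eqref{eq:step} reads
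\[
\E[I_i]\leq\E[v_{n-i+1}(Z_{i-1})]-\E[v_{n-i}(Z_i)],
\]
and summing over $1\leq i\leq n$ gives $\E[A^o_n(\pi)]\leq v_n(1)$ for every $\pi$. Equality holds for the policy $\pi^*_n$ that selects $X_i$, $i\leq n$, exactly when it is feasible and has positive $v_{n-i}$-gain. This proves Theorem \ref{th:fixed}. \qed

\section{Proof of Theorem \ref{th:geometric} from the Same Potential}\label{se:geometric}

\subsection*{A Change of Variable}

Put $\delta=(1-\rho)/\rho$, and let
\[
t(z)=\frac{z+\delta}{1+2\delta},\qquad g(z)=h(t(z))\qquad(0\leq z\leq1).
\]
The affine map $t$ takes the value $\xi$ at the point
\[
\xi_\rho=\frac1{\sqrt2}+\frac{1-\sqrt2}{\rho},
\]
which is nonnegative exactly when $\rho\geq2-\sqrt2$. We set $\theta=\max\{\xi_\rho,0\}$.

We have $0\leq g\leq1$, $t(1-z)=1-t(z)$, and $(z+\delta)t'(z)=t(z)$. A comparison with \eqref{eq:derivative} therefore shows that, with finitely many exceptions,
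\[
(Gg-\delta g)'(z)=1+g(1-z)-g(z)-(z+\delta)g'(z)=(Gh)'(t(z)).
\]
By Lemma \ref{lm:potential} this is $2$ on $(0,\theta)$ and $0$ on $(\theta,1)$, so
\begin{equation}\label{eq:discounted}
Gg(z)=\delta\{g(z)-g(0)\}+2\min\{z,\theta\}.
\end{equation}

\subsection*{Calculation of the Optimal Mean}

Since $1+\delta=1/\rho$, relations \eqref{eq:step} and \eqref{eq:discounted} give
\[
\E[I_i]\leq2\theta-\delta g(0)+\rho^{-1}\E[g(Z_{i-1})]-\E[g(Z_i)].
\]
After multiplication by $\rho^{i-1}$ the last two terms telescope. By the independence of $N$, every policy thus satisfies
\begin{equation}\label{eq:geometric}
\E[A^o_N(\pi)]=\sum_{i=1}^\infty\rho^{i-1}\E[I_i]\leq\frac{2\theta}{1-\rho}+\frac{g(1)-g(0)}{\rho}.
\end{equation}

Let $\pi^*$ select $X_i$ exactly when it is feasible and $U_i>\theta$. This policy keeps $Z_i>\theta$, and no $g$-gain is negative. A feasible observation is discarded only when $1-Z_{i-1}<U_i\leq\theta$. This forces $\theta=\xi_\rho>0$, so $g(U_i)=0$ and $g(Z_{i-1})=1$, and the gain is zero. Hence $\pi^*$ attains equality in \eqref{eq:geometric}.

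If $\rho\geq2-\sqrt2$, then $\theta=\xi_\rho$, $g(0)=0$ and $g(1)=1$, so the optimal mean is
\[
\frac{2\xi_\rho}{1-\rho}+\frac1\rho=\frac{3-2\sqrt2-\rho+\rho\sqrt2}{\rho(1-\rho)}.
\]
If $\rho<2-\sqrt2$, then $\theta=0$, and both $t(0)=(1-\rho)/(2-\rho)$ and $t(1)=1-t(0)$ lie in $(\xi,1-\xi)$. The logarithms in $g(1)-g(0)$ cancel, so the optimal mean is
\[
\frac1\rho\left\{\frac1{2t(0)}-\frac1{2t(1)}\right\}=\frac{2-\rho}{2(1-\rho)}.
\]
This proves Theorem \ref{th:geometric}. \qed

\section{Remarks on the Method and Its Sources}\label{se:remarks}

The proof only has to check the function $\varphi$, but it is also easy to find. Suppose that we want $Gh$ to be constant on an interval symmetric about $1/2$, and that no gain is negative. With $d(z)=h(z)-h(1-z)$, formula \eqref{eq:derivative} requires $zh'(z)=1-d(z)$. Using this at $z$ and at $1-z$, we get
\[
d'(z)=\frac{1-d(z)}{z}+\frac{1+d(z)}{1-z},\qquad\text{that is,}\qquad\{z(1-z)d(z)\}'=1.
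\]
Since $d(1/2)=0$, this gives $d(z)=(2z-1)/\{2z(1-z)\}$, and then $h'=\varphi'$. The least favorable feasible observation has gain $1-d(z)$, which reaches zero at $z=1/\sqrt2$. This accounts for the square root in both theorems.

The derivative of $\varphi$ is already implicit in \citet{ACSS}. If one puts $\rho=1$ and $y=1-z$ in their formula for the derivative $V'(y)$ of the discounted value function, one obtains $-\varphi'(z)$. What we add is to cut $\varphi$ off at \emph{both} ends and to apply the result directly to an arbitrary policy.

The cut at the lower end is the one that saves work. No bounded $g$ solves the average reward optimality equation $Gg=2-\sqrt2$ on all of $(0,1]$, since $Gg(z)\to0$ as $z\to0$. The obstacle is that a policy with very little room waits a long time for its next selection. In the original proof, the estimates on the optimal thresholds serve to keep the process away from such states. Our function $h$ satisfies only an inequality on $[0,\xi)$. This is all that the upper bound requires, and it costs nothing in the lower bound because $\pi_\xi$ never enters that interval. In return, $h$ has range exactly $[0,1]$, which removes the maximum from the definition of $Gh$ and gives the constant $1$.

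The proof also shows that $\pi_\xi$, which does not depend on $n$, is within one expected selection of optimal for every $n$. It does not identify the smallest additive constant that is valid in Theorem \ref{th:fixed} for all $n$. The case $n=1$ shows that this constant is at least $\sqrt2-1$.

\end{document}
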